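\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator*{\avg}{avg}

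\begin{document}

\title{A uniform Andr\'e--Oort theorem for heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 11G50, 14G35}

\begin{abstract}
Let $f$ be a rational function of bounded degree on $Y(1)^n$, and let $x$ be a special point. Outside finitely many special hypersurfaces, we determine the height of $f(x)$ up to a factor $1+\epsilon$: it is $h(f)+\sum_a \deg_{X_a}(f)\,h(x_a)$. The excluded hypersurfaces do not depend on $f$, whose coefficients may have any height and may involve any number of roots of unity. For coefficients in an arbitrary number field, the formula holds at most Galois conjugates of $x$. This strengthens the uniform Andr\'e--Oort theorem, and bounds greatest common divisors at singular moduli for moving targets of unrestricted height. The proof uses the recently announced zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

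\maketitle

\section{Introduction}

The $j$-invariant gives coordinates on $Y(1)^n$, in which the \textit{special points} are the tuples $x=(x_1,\ldots,x_n)$ of singular moduli. Write $\Delta_a$ for the discriminant of $x_a$ and $\Phi_N$ for the $N$th modular polynomial. We call $x$ \textit{$T$-generic} if $\lvert\Delta_a\rvert>T$ for all $a$, and $\Phi_N(x_a,x_{a'})\neq0$ for all $a\neq a'$ and $N\leq T$. This condition removes finitely many special hypersurfaces. Pila's uniform version of the Andr\'e--Oort conjecture for $Y(1)^n$ gives the following.

\begin{thm}[{\cite[\S13]{Pil11}, see also \cite[Theorem~1]{Bin20}}]\label{thm:Pila}
Given $n,d,D\in\Z_{>0}$, there is a $T$ such that $P(x)\neq0$ whenever $x\in Y(1)^n$ is a $T$-generic special point and $P\neq0$ is a polynomial of degree at most $d$ over a number field of degree at most $D$.
\end{thm}

Here $T$ does not depend on the height of $P$. Fowler \cite{Fow26} proved an effective result with this uniformity for $P=a_1X_1^m+\ldots+a_nX_n^m-b$, and also allowed roots of unity in the equation. Since then, the exclusion of Landau--Siegel zeros \cite{Ope26b} has removed the source of ineffectivity left in \cite{Bin20}; see \cite{Pil26}.

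Vanishing is only the extreme case of cancellation in the sum $P(x)$. The height of $P(x)$ measures the cancellation at all places together. The height of a quotient $P(x)/Q(x)$ also detects the common factors of numerator and denominator. We show that these heights are asymptotically as large as possible, with the same uniformity as in Theorem~\ref{thm:Pila}.

\subsection{Main results}

\begin{definition}
A \textit{coprime tuple} is a non-zero tuple $\bP=(P_0,\ldots,P_r)$ of polynomials in $\alg[X_1,\ldots,X_n]$ with no non-constant common factor. Let $d_a=\max_i\deg_{X_a}P_i$, and let $h(\bP)$ be the projective height of the vector of all the coefficients. The \textit{expected height} of $\bP$ at $x\in\alg^n$ is
\[H(\bP,x)=h(\bP)+\sum_{a=1}^n d_a h(x_a).\]
\end{definition}

Write $h(\bP(x))$ for the height of $(P_0(x):\ldots:P_r(x))$, taken to be $0$ if all the entries vanish. The triangle inequality gives
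\begin{equation}\label{eq:upper}
h(\bP(x))\leq H(\bP,x)+\sum_a\log(d_a+1).
\end{equation}
Our first result is the matching lower bound. Let $\Qab$ be the field generated by all roots of unity.

\begin{thm}\label{thm:main}
Let $n,r,d\in\Z_{>0}$ and $\epsilon>0$. There is a $T=T(n,r,d,\epsilon)$ for which the following holds. Let $x\in Y(1)^n$ be a $T$-generic special point, and let $K$ be an extension of $\Qab$ with
\[[K:\Qab]\leq\min_a\lvert\Delta_a\rvert^{1/T}.\]
Then every coprime tuple $\bP=(P_0,\ldots,P_r)$ over $K$ with all $d_a\leq d$ satisfies
\[h(\bP(x))\geq(1-\epsilon)\Big(h(\bP)+\sum_{a=1}^n d_a h(x_a)\Big).\]
\end{thm}

No relation between $h(\bP)$ and the $h(x_a)$ is assumed. Taking $\bP=(1,P)$ recovers Theorem~\ref{thm:Pila}. The tuple $(1,\Phi_N(X_1,X_2))$ shows that genericity is needed. The tuple $(1,X_1-x_1)$ shows that the condition on $K$ is sharp, apart from the value of the exponent.

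That condition can be dropped altogether if a few conjugates of $x$ are discarded.

\begin{thm}\label{thm:free}
Let $n,r,d\in\Z_{>0}$ and $\epsilon>0$. There is a $T=T(n,r,d,\epsilon)$ for which the following holds. Let $x\in Y(1)^n$ be a $T$-generic special point, and let $\bP=(P_0,\ldots,P_r)$ be any coprime tuple over $\alg$ with all $d_a\leq d$. Then
\[h(\bP(y))\geq(1-\epsilon)H(\bP,x)\]
for all but a proportion at most $\epsilon$ of the conjugates $y$ of $x$ over $\Qab$.
\end{thm}

We record two consequences. The first concerns the sums studied in \cite{Fow26}. The term $b$ may be a linear combination of arbitrarily many roots of unity.

\begin{cor}\label{cor:sums}
Let $n,m,D\in\Z_{>0}$ and $\epsilon>0$. There is a $T$ such that
\[h(a_1x_1^m+\ldots+a_nx_n^m+b)\geq(1-\epsilon)\Big(h(1:a_1:\ldots:a_n:b)+m\sum_{i=1}^n h(x_i)\Big)\]
whenever $x$ is a $T$-generic special point, $a_1\cdots a_n\neq0$, and $a_1,\ldots,a_n,b$ generate an extension of $\Qab$ of degree at most $D$.
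\end{cor}

\begin{cor}\label{cor:gcd}
Let $n,d\in\Z_{>0}$ and $\epsilon>0$. There is a $T$ for which the following holds. Let $P,Q$ be coprime elements of $\Z[X_1,\ldots,X_n]$ of degree at most $d$, let $x$ be a $T$-generic special point, and let $\mathcal{O}$ be the ring of integers of $\Q(x)$. Then
\[\frac{\log\#\big(\mathcal{O}/(P(x),Q(x))\big)}{[\Q(x):\Q]}\leq\epsilon\Big(h(P,Q)+\sum_a h(x_a)\Big).\]
\end{cor}

All these results rest on the following theorem, which at present is available in preprint form. See also \cite{Ji26, Liu26}.

\begin{thm}[{\cite{Ope26a}}]\label{thm:QRH}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{thm}

It enters only through Lemma~\ref{lem:scale}, where any constant less than $1$ would serve in place of $7/8$. Our proofs are by contradiction, and we do not claim that $T$ is effective. Nor does the method bound the norm of a single value $P(x)$ from below, so it does not decide whether $P(x)$ can be a unit.

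\subsection{Previous results on heights of values}

The model for these results comes from the multiplicative group. Bugeaud, Corvaja, and Zannier \cite{BCZ03} bounded $\gcd(a^n-1,b^n-1)$. Corvaja and Zannier \cite{CZ05} recast this as a lower bound for the height of a rational function at pairs of $S$-units, and Levin \cite{Lev19} extended the bound on greatest common divisors to any number of variables. Silverman \cite{Sil05} interpreted such statements as cases of Vojta's conjecture for blow-ups. Grieve and Wang \cite{GW20} allowed the coefficients to move, provided that their height is negligible compared with that of the point.

For $S$-units some such restriction is necessary, as one sees by evaluating $X-u$ at $u$. Theorem~\ref{thm:main} shows that none is needed for singular moduli. Moreover, the proofs cited above use the Subspace Theorem over a fixed number field, which does not apply to points of unbounded degree.

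For singular moduli, Habegger \cite{Hab15}, Bilu, Habegger, and K\"uhne \cite{BHK20}, and Li \cite{Li21} proved that certain particular values $P(x)$ are not units. Campagna and Dill \cite{CD22} studied common divisors of values of Hilbert class polynomials. That problem concerns norms and is not covered by Corollary~\ref{cor:gcd}.

\subsection{Structure of the paper}

Following Edixhoven \cite{Edi05}, we use split primes to produce conjugates $y_1,\ldots,y_m$ of $x$ that lie on a common Hecke correspondence of low level. Section~\ref{sec:geom} shows that on this correspondence the maps $\bP(y_i)$ have nearly independent base loci, even when their coefficients vary in a family. Section~\ref{sec:aux} turns this into a height inequality by means of an auxiliary function. Treating the coefficients as variables keeps the height of this function small, however large $h(\bP)$ is. A multiplicity estimate of the kind introduced by Roth and Faltings then allows us to specialise them.

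The point $x$ may lie on a special subvariety whose level is unbounded, yet smaller than the available split primes. We must then control the base locus of $\bP$ on that subvariety. Section~\ref{sec:proof} does this by induction and completes the proofs. Section~\ref{sec:prelim} collects the preliminaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We work with sequences of potential counterexamples, and fix a non-principal ultrafilter on the index set. From now on every object depends on the index, which we suppress. Assertions hold for almost all indices, and the symbols $O$, $o$, $\ll$, $\to$ refer to the ultrafilter. A \textit{constant} is independent of the index. Thus a bounded integer may be taken to be constant, and for positive $A,B$ exactly one of $A\gg B$ and $A=o(B)$ holds. An estimate proved for all sequences is uniform, since it applies to a worst case at each index.

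The integers $n$, $r$, $d_a$ attached to a coprime tuple are always constant. A special point is \textit{strict} if it is $T$-generic for every constant $T$. We regard $\alg$ as a subfield of $\C$, and write $\omega(N)$ for the number of primes dividing $N$.

\subsection{Heights}

The height of a vector or polynomial is its absolute logarithmic projective height, and $h(\alpha)=h(1:\alpha)$ for $\alpha\in\alg$. Polynomials have a constant number of variables. We use the following standard facts.

\begin{enumerate}
\item[(H1)] If $F=\prod F_i$, then $\sum h(F_i)\leq h(F)+O(\deg F)$; see \cite[Theorem~1.6.13]{BG06}. If $F,F'$ have degrees at most $\delta,\delta'\geq1$, then a non-zero resultant of $F$ and $F'$ has height at most $\delta'h(F)+\delta h(F')+O((\delta+\delta')\log(\delta+\delta'))$.
\item[(H2)] Let $k_0$ be a number field and $0\neq S\subset k_0^M$ a subspace. Suppose that $S\otimes\alg$ is cut out by linear forms over $\alg$ of height at most $\eta$. Then $S$ has a non-zero vector of height at most
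\[\frac{M}{\dim S}(\eta+\log M)+\frac{\log\lvert\operatorname{disc}k_0\rvert}{2[k_0:\Q]}.\]
This is the Bombieri--Vaaler theorem \cite[Theorem~2.9.4]{BG06} combined with Hadamard's inequality.
\item[(H3)] Let $Z$ be a reduced projective variety of constant pure dimension $e$ and degree $\delta$. If $\delta=o(\mu)$, then the Hilbert function of $Z$ at $\mu$ is $(1+o(1))\delta\mu^e/e!$. Indeed, it lies between $\delta\binom{\mu-\delta+e+1}{e}$ and $\delta\binom{\mu+e}{e}$, by \cite{Som97} and \cite{Cha89}.
\end{enumerate}

We also need an elimination procedure. Let $y_1,\ldots,y_l$ lie in a domain containing a field $k_0$. Suppose that $R_c(y_1,\ldots,y_s,y_c)=0$ for $s<c\leq l$, where $R_c$ is a polynomial over $k_0$ of positive degree in its last variable. Let $F\in k_0[Y_1,\ldots,Y_l]$ satisfy $F(y)\neq0$. Eliminate $Y_{s+1},\ldots,Y_l$ from $Z-F$ by successive resultants with the $R_c$. The result is a non-zero polynomial in $Y_1,\ldots,Y_s,Z$ which vanishes at $(y_1,\ldots,y_s,F(y))$. Let $F^\flat$ be its lowest non-zero coefficient with respect to $Z$. Then
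\begin{equation}\label{eq:flat}
F(y)\text{ divides }F^\flat(y_1,\ldots,y_s).
\end{equation}

Given a number field $k_0$ and a real $H\to\infty$, call a non-zero polynomial over $k_0$ \textit{small} if it has bounded degree and height $o(H)$. The next lemma is a simple relative of Faltings' product theorem \cite{Fal91}.

\begin{lem}\label{lem:mult}
Suppose that no small polynomial vanishes at $\beta\in\alg^s$. Let $0\neq F\in k_0[Y_1,\ldots,Y_s]$ have degree at most $\delta$, where $\delta\geq1$, $\log\delta=o(H)$, and $h(F)=o(\delta H)$. Then the multiplicity of $F$ at $\beta$ is $o(\delta)$.
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Suppose that the multiplicity is $\gg\delta$. Choose $\eta\geq1$ with $\eta=o(H)$ and $h(F)\leq\delta\eta$. By (H1), the irreducible factors $F_i$ of $F$ over $k_0$, counted with multiplicity, satisfy $\sum(\deg F_i+h(F_i)/\eta)\ll\delta$. So some $F_i$ has multiplicity $\gg\deg F_i+h(F_i)/\eta$ at $\beta$. A multiplicity is at most the degree, so $h(F_i)\ll\eta\deg F_i$. We may therefore assume that $F$ is irreducible of degree $\delta$. Then $\delta\to\infty$, since otherwise $F$ would be small.

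After a substitution $Y_i\mapsto Y_i+n_iY_s$ for $i<s$, with integers $0\leq n_i\leq\delta$, the monomial $Y_s^\delta$ occurs in $F$. This preserves the hypotheses on $F$ and $\beta$, because $\log\delta=o(H)$. The resultant of $F$ and $\partial F/\partial Y_s$ with respect to $Y_s$ is non-zero, of degree at most $\delta^2$ and height $o(\delta^2H)$. Its multiplicity at $(\beta_1,\ldots,\beta_{s-1})$ is at least the product of the multiplicities of $F$ and $\partial F/\partial Y_s$ at $\beta$, and so is $\gg\delta^2$. This contradicts the inductive hypothesis.
\end{proof}

\subsection{Singular moduli}

Let $x$ be a singular modulus of discriminant $\Delta$, with $\lvert\Delta\rvert\to\infty$. Then $\lvert\Delta\rvert^{1/3}\ll[\Q(x):\Q]\ll\lvert\Delta\rvert$, the lower bound being Siegel's. By \cite[Proposition~4.3]{BHK20},
\begin{equation}\label{eq:lower}
h(x)\gg\log\lvert\Delta\rvert.
\end{equation}
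For any $u,u'\in\alg$ with $\Phi_N(u,u')=0$, we have \cite[Theorem~1.1]{Paz19}
\begin{equation}\label{eq:isog}
\lvert h(u)-h(u')\rvert\leq10+12\log N.
\end{equation}

Now let $x\in Y(1)^n$ be a special point. Put $\Delta=\prod_a\lvert\Delta_a\rvert$, and let $F_x$ be the compositum of the ring class fields $\Q(\sqrt{\Delta_a},x_a)$. It is Galois over $\Q$, with group $G_x$, say. A prime $\ell$ is \textit{split for $x$} if $(\Delta_a/\ell)=1$ for every $a$. If $\sigma\in G_x$ is a Frobenius element at such a prime, then the theory of complex multiplication \cite[\S11]{Cox22} gives
\begin{equation}\label{eq:frob}
\Phi_\ell(y_a,\sigma y_a)=0\quad\text{for every conjugate $y$ of $x$ and every $a$.}
\end{equation}

\begin{lem}\label{lem:ab}
We have $[F_x\cap\Qab:\Q]\leq2\cdot4^{\omega(\Delta)}$.
\end{lem}

\begin{proof}
The subgroup of $G_x$ fixing every $\sqrt{\Delta_a}$ contains all squares, and complex conjugation acts on it by inversion \cite[Lemma~9.3]{Cox22}. So fourth powers in $G_x$ are commutators. As $F_x$ is unramified at primes not dividing $\Delta$, the group $\Gal(F_x\cap\Qab/\Q)$ is a quotient of $\prod_{p\mid\Delta}\Z_p^\times/(\Z_p^\times)^4$.
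\end{proof}

\begin{definition}
A real $\Lambda\to\infty$ is a \textit{scale} for $x$ if, for every constant $c$, there are at least $\Lambda^c$ primes $\ell\leq\Lambda^{O(1)}$ that are split for $x$. Given a scale, a coordinate $x_a$ is \textit{low} if $\lvert\Delta_a\rvert\leq\Lambda^{O(1)}$. Two coordinates are \textit{linked} if $\Phi_N(x_a,x_{a'})=0$ for some $N\leq\Lambda^{O(1)}$. This is an equivalence relation, whose classes are the \textit{blocks} of $x$.
\end{definition}

\begin{lem}\label{lem:scale}
If $\Lambda\to\infty$ and $\Lambda\geq\log\Delta$, then $\Lambda$ is a scale for $x$.
\end{lem}

\begin{proof}
Let $\chi$ be a character modulo $\Delta$. By Theorem~\ref{thm:QRH} and the explicit formula \cite[Chapters~19--20]{Dav00}, the sum $\sum_{\ell\leq X}\chi(\ell)\log\ell$ equals $X$ if $\chi$ is principal, and $0$ otherwise, up to an error $O(X^{7/8}\log^2(\Delta X))$. Expanding the product, we get
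\[\sum_{\ell\leq X,\ \ell\nmid\Delta}\log\ell\prod_a\Big(1+\Big(\frac{\Delta_a}{\ell}\Big)\Big)\geq X+O(X^{7/8}\log^2(\Delta X)).\]
So there are $\gg X/\log X$ split primes up to $X=\Lambda^{c+20}$, for any constant $c\geq0$.
\end{proof}

\subsection{Special subvarieties}

A \textit{modular map} $\phi\colon\h^k\to\C^n$ is a map with coordinates $\phi_a(\tau)=j(g_a\tau_{b(a)})$. Here $a\mapsto b(a)$ is a surjection onto $\{1,\ldots,k\}$, whose fibres are the \textit{blocks} of $\phi$. Each $g_a$ is a primitive integral matrix of positive determinant, and each block contains an index with $g_a=1$. The \textit{level} of $\phi$ is $N=\prod_a\det g_a$.

The map $\phi$ induces a morphism $X(N)^k\to(\PP^1)^n$, where $X(N)$ is the compactification of $\Gamma(N)\backslash\h$. Let $\nu\leq N^3$ be the degree of $j$ on $X(N)$. Comparing covolumes shows that every $\phi_a$ also has degree $\nu$ on its factor.

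We call $\phi$ \textit{strict} if no relation $\Phi_{N'}(\phi_a,\phi_{a'})=0$ with $a\neq a'$ and $N'$ constant holds identically.

\begin{lem}\label{lem:strict}
No non-zero complex polynomial of bounded degree vanishes on the image of a strict modular map.
\end{lem}

\begin{proof}
The image is a special subvariety without constant coordinates. It is defined over $\alg$, so it suffices to consider polynomials over $\alg$. By \cite[\S3]{Bin20}, if such a subvariety lies in a hypersurface $V$, then it lies in a proper special subvariety of degree bounded in terms of $n$ and $\deg V$. This contradicts strictness.
\end{proof}

Let $T_\ell$ be the correspondence on $\C^n$ given by $\Phi_\ell$ in every coordinate. Edixhoven \cite[Theorem~4.1]{Edi05} proved the following criterion. Let $Z\subset\C^n$ have pure dimension $e$, with a special point on each component. Let $\ell>3$ be a prime exceeding the degrees of the projections of these components to the coordinate spaces $\C^e$. If $Z\subset T_\ell Z$, then every component of $Z$ is special. His argument for Andr\'e--Oort then adapts as follows.

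\begin{prop}\label{prop:avoid}
Let $\Lambda$ be a scale for a special point $x$. Suppose that no coordinate is low and no two coordinates are linked. Then no non-zero polynomial over $\alg$ of degree $\Lambda^{O(1)}$ vanishes at a proportion $\Lambda^{-O(1)}$ of the conjugates of $x$ over $\Q$.
\end{prop}

\begin{proof}
Suppose otherwise. Among the irreducible varieties over $\alg$ of degree $\Lambda^{O(1)}$ that contain a proportion $\eta\geq\Lambda^{-O(1)}$ of the conjugates, choose $Z_0$ of least dimension. It is a proper subvariety.

By B\'ezout's theorem and minimality, the intersection of two distinct Galois conjugates of $Z_0$ contains a proportion at most $\eta^2/10$ of the conjugates of $x$. By inclusion--exclusion, $Z_0$ has fewer than $\lceil2/\eta\rceil$ conjugates. Their union $Z$ therefore has degree $\Lambda^{O(1)}$, and it contains all the conjugates of $x$.

Take a split prime $\ell$ with $3+\deg Z<\ell\leq\Lambda^{O(1)}$. By \eqref{eq:frob}, all the conjugates of $x$ lie in $Z\cap T_\ell Z$, which has degree $\Lambda^{O(1)}$. By minimality, this intersection contains a component of $Z$. Being defined over $\Q$, it equals $Z$. Hence $Z_0$ is special.

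If a coordinate is constant on $Z_0$, then the corresponding $x_a$ has $\Lambda^{O(1)}$ conjugates, and so is low. Otherwise $Z_0$ projects onto a curve $\Phi_N=0$ with $N\leq\deg Z_0$, and two coordinates are linked.
\end{proof}

\section{Degrees on Hecke correspondences}\label{sec:geom}

We view a coprime tuple as a tuple of sections of $\mathcal{O}(d_1,\ldots,d_n)$ on $(\PP^1)^n$. Its base locus then has codimension at least $2$. Its pullback by a modular map may nevertheless have a base divisor.

\begin{definition}
Let $\mathrm{C}(n)$ be the following statement: for every strict modular map $\phi\colon\h\to\C^n$ and every coprime tuple $\bP$, the base divisor of $\phi^*\bP$ on $X(N)$ has degree $o(\nu)$. A modular map is \textit{good} if it is strict and $\mathrm{C}(n')$ holds whenever $n'$ is the size of one of its blocks.
\end{definition}

The ratio of this degree to $\nu$ is unchanged if $N$ is replaced by a multiple. We will prove $\mathrm{C}(n)$ for all $n$ in Proposition~\ref{prop:curves}.

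For the rest of this section, let $\bP$ be a coprime tuple with all $d_a\geq1$. Scale it so that one coefficient is $1$, and list the others, including zeros, as $\beta=(\beta_1,\ldots,\beta_l)$, where $l+1=(r+1)\prod(d_a+1)$. Replacing these by variables $Y=(Y_1,\ldots,Y_l)$ gives a tuple $\bP_Y$ with $\bP_\beta=\bP$. Let $B\subset\mathbb{A}^l$ be an irreducible variety over $\alg$ that contains $\beta$ and has bounded degree. Put $s=\dim B$.

\subsection{The base divisor}

\begin{lem}\label{lem:base}
Let $\phi$ be a good modular map. There are a dense open $B^\circ\subset B$ and an effective divisor $G$ on $X(N)^k$ such that $G$ is the base divisor of $\phi^*\bP_y$ for all $y\in B^\circ$. The degree $\delta_b$ of $G$ on the $b$th factor is $o(\nu)$.
\end{lem}

\begin{proof}
Start with the open set $B^\circ\ni\beta$ over which $\bP_y$ has base locus of codimension at least $2$. The total base locus in $B^\circ\times(\PP^1)^n$ has dimension at most $s+n-2$. So the points of $(\PP^1)^n$ over which its fibre is non-empty and of dimension at least $s-1$ are not Zariski-dense. These data vary in a bounded family, so those points lie in a hypersurface of bounded degree.

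By Lemma~\ref{lem:strict}, this hypersurface does not contain the image of $\phi$. Hence the base locus of $\phi^*\bP_Y$ in $B^\circ\times X(N)^k$ is proper, and none of its divisorial components dominates $X(N)^k$. Its divisorial part is therefore of the form $B^\circ\times G$. Shrinking $B^\circ$ gives the first assertion.

Fix an algebraic $y\in B^\circ$ and a block $b$. If the variables outside this block are specialised away from some hypersurface of bounded degree, then $\bP_y$ remains a coprime tuple with the same degrees in the remaining variables. By Lemma~\ref{lem:strict}, we may specialise them at the image of a general algebraic point of the other factors. The restriction of $G$ to the resulting copy of $X(N)$ is part of the base divisor there. As $\phi$ is good, $\delta_b=o(\nu)$.
\end{proof}

\subsection{Hecke averages over function fields}

Let $\K$ be the function field of a smooth projective complex curve $C$. Heights of $\K$-points are degrees of maps from $C$. Heights, degrees, and sums over places are extended to $\overline{\K}$ with the usual normalisation.

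Let $\cL$ be a line bundle on a complex projective variety $V$, and let $\bs$ be a tuple of elements of $H^0(V,\cL)\otimes\overline{\K}$. For a place $v$, let $v(\bs)$ be the least valuation of its coordinates in a basis over $\C$. For $w\in V(\overline{\K})$ with $\bs(w)\neq0$, compute the least valuation $v(\bs(w))$ in a trivialisation of $\cL$ near the reduction of $w$. Put
\[\lambda_v(\bs,w)=v(\bs(w))-v(\bs)\geq0,\qquad\lambda(\bs,w)=\sum_v\lambda_v(\bs,w).\]
With $h(\bs)=-\sum_v v(\bs)$, we have
\begin{equation}\label{eq:defect}
h(\bs(w))=h(\bs)+\deg w^*\cL-\lambda(\bs,w).
\end{equation}

\begin{lem}\label{lem:roots}
Let $\bF$ be a tuple of binary forms over $\overline{\K}$ of the same degree at most $E$, with no common zero. Let $u_0\in\K$ and let $\ell$ be prime. Summing over the roots $u$ of $\Phi_\ell(u_0,\cdot)$ with multiplicity,
\[\sum_u\lambda(\bF,u)\leq12E^2h(\bF)+2Eh(u_0).\]
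\end{lem}

\begin{proof}
Fix $v$, and put $\varepsilon_v=\max\{0,-v(u_0)\}/\ell$. Measure the proximity of two points of $\PP^1$ by the valuation of the determinant of their $v$-primitive coordinates. We claim that at most $6$ roots have proximity greater than $\varepsilon_v$ to any given point.

If $v(u_0)\geq0$, then the roots reduce to those of $\Phi_\ell(\bar u_0,\cdot)$, where $\bar u_0\in\C$. Each of these has multiplicity at most $6$, since an integral positive definite form of rank at most $2$ represents a prime at most $12$ times. If $v(u_0)<0$, let $q$ be the Tate parameter of $u_0$. The roots have Tate parameters $q^\ell$ and the $\ell$th roots of $q$, so any two have proximity exactly $\varepsilon_v$. The claim follows in both cases.

Factor a member of $\bF$ of least valuation into linear forms. The claim shows that $\lambda_v(\bF,u)\leq E\varepsilon_v$ for all but at most $6E$ roots. Next take two $\C$-linear combinations of $\bF$ without a common zero. Let $r_v\geq0$ be the valuation of their resultant, after scaling so that $v(\bF)=0$. Then $\lambda_v(\bF,u)\leq r_v$ for every $u$, and $\sum_v r_v\leq2Eh(\bF)$ by the product formula. So
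\[\sum_u\lambda_v(\bF,u)\leq6Er_v+(\ell+1)E\varepsilon_v,\]
and we sum over $v$.
\end{proof}

Let $\ell\nmid N$ be prime and let $\alpha=(\alpha_1,\ldots,\alpha_k)$ be a tuple of integral matrices of determinant $\ell$. The map $\tau\mapsto\alpha\tau$ induces a correspondence $\cT=\cT_1\times\ldots\times\cT_k$ on $X(N)^k$. Up to automorphisms of $X(N)$, each $\cT_b$ is the usual Hecke correspondence, of bidegree $(\ell+1,\ell+1)$. By the Ramanujan bound in weight $2$, it acts on harmonic $1$-forms with $L^2$ operator norm at most $2\sqrt\ell$.

\begin{lem}\label{lem:average}
Let $\phi$ be good and suppose that $N^{9n}=o(\ell)$. There is a dense open $\Omega\subset B\times X(N)^k$ such that, uniformly in $\K$ and $(y,z)\in\Omega(\K)$,
\[\avg_{w\in\cT z}h\big(\bP_y(\phi(w))\big)\geq(1-o(1))H_0,\qquad H_0=h(1:y)+\sum_a d_a\nu\deg z_{b(a)}.\]
\end{lem}

\begin{proof}
We impose finitely many dense open conditions on $(y,w)$ below. They hold for all $w\in\cT z$ once $(y,z)$ lies in a suitable $\Omega$, because $\cT$ is finite. To begin with, $y\in B^\circ$, no $w_b$ is a cusp, and $\bP_y(\phi(w))\neq0$.

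Write $\phi^*\bP_y=s_G\bs$, where $s_G$ is a section with divisor $G$. Both $\phi^*$ and multiplication by $s_G$ are injective $\C$-linear maps, the former by Lemma~\ref{lem:strict}. So $h(\bs)=h(1:y)$. The average of $\deg w_b$ is $\deg z_b$. By \eqref{eq:defect}, it suffices to show that the averages of $\deg w^*\mathcal{O}(G)$ and $\lambda(\bs,w)$ are $o(1)H_0$.

\textit{The divisor.} The cohomology class of $G$ is
\[\sum_b\delta_b\operatorname{pr}_b^*[\mathrm{pt}]+\sum_{b<b'}\gamma_{bb'},\qquad\gamma_{bb'}\in H^1(X(N))\otimes H^1(X(N)).\]
The first sum contributes $\sum_b\delta_b\deg z_b=o(1)H_0$, by Lemma~\ref{lem:base}.

Restricting $G$ to a general surface in the factors $b,b'$ shows that $\gamma_{bb'}$ comes from an effective correspondence of degrees at most $\delta_b,\delta_{b'}$. Its operator norm is thus at most $(\delta_b\delta_{b'})^{1/2}\leq\nu$. Since $\dim H^1(X(N))\leq\nu$, we may write $\gamma_{bb'}=\sum\eta\otimes\eta'$ with harmonic forms satisfying $\sum\lVert\eta\rVert\lVert\eta'\rVert\leq\nu^2$. By Cauchy--Schwarz, its contribution to the average is at most
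\[\frac1{(\ell+1)^2}\sum\Big\lvert\int_C z_b^*\cT_b^*\eta\wedge z_{b'}^*\cT_{b'}^*\eta'\Big\rvert\leq\frac{4\nu^2}{\ell}(\deg z_b\deg z_{b'})^{1/2}\leq\frac{4\nu}\ell H_0.\]

\textit{The remaining base locus.} Let $\pi\colon X(N)^k\to(\PP^1)^k$ be given by $j$ on each factor. Take the norm under $\pi$ of a linear combination of the entries of $\bs$ with indeterminate coefficients. Let $\bR$ be the tuple of its coefficients with respect to these indeterminates. Its base locus is the image of that of $\bs$, and so has codimension at least $2$. Its degree in each variable is at most some $E\ll\nu^k$. Gauss's lemma gives
\[h(\bR)=\nu^kh(\bs)\qquad\text{and}\qquad\lambda(\bs,w)\leq\lambda(\bR,\pi(w)).\]

As $w$ runs through $\cT z$, the coordinates $u_b$ of $\pi(w)$ run independently through the roots of $\Phi_\ell(j(z_b),\cdot)$. Substitute $u_1,\ldots,u_{b-1}$ into $\bR$, and take coefficients with respect to the variables after the $b$th. This gives a tuple $\bF_b$ of binary forms in the $b$th variable. As a further dense open condition, they have no common zero. Telescoping gives
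\[\lambda(\bR,\pi(w))=\sum_b\lambda(\bF_b,u_b),\qquad h(\bF_b)\leq h(\bR)+E\sum_{b'<b}h(u_{b'}).\]
Average the $b$th term first over $u_b$, using Lemma~\ref{lem:roots}, and then over the other coordinates. The result is $O(\nu^{3k}/\ell)H_0$, and $\nu^{3k}\leq N^{9n}$.
\end{proof}

\subsection{Intersection numbers}\label{subsec:datum}

Let $m$ be constant. A \textit{Hecke datum} of length $m$ consists of:
\begin{enumerate}
\item good modular maps $\phi_1,\ldots,\phi_m\colon\h^k\to\C^n$ with the same function $b(\cdot)$ and the same level $N$;
\item distinct primes $\ell_1,\ldots,\ell_m$ with $N^{9n}=o(\ell_i)$; and
\item for each $i$, a $k$-tuple $\alpha_i$ of integral matrices of determinant $\ell_i$.
\end{enumerate}
Put $\psi_i(\tau)=\phi_i(\alpha_i\tau)$. Let $W$ be the product over $b$ of the compact modular curves attached to the groups $\Gamma(N)\cap\bigcap_i\alpha_{i,b}^{-1}\Gamma(N)\alpha_{i,b}$.

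On a suitable smooth projective model of $B\times W$ we have the following globally generated line bundles. The bundle $\cM_i$ is the pullback of $\mathcal{O}(1)$ by the map $\bP_Y(\psi_i)$ to $\PP^r$. The bundle $\cL_i$ is the pullback of $\mathcal{O}(1,d_1,\ldots,d_n)$ by the map $(Y,\psi_i)$ to $\PP^l\times(\PP^1)^n$.

\begin{prop}\label{prop:volume}
Let $e=s+k$. For every constant $t\in\Z_{>0}$,
\[\Big(t\sum_i\cM_i+\sum_i\cL_i\Big)^e\geq\Big(1-\frac{e^2}m-o(1)\Big)(t+1)^e\Big(\sum_i\cL_i\Big)^e.\]
\end{prop}

\begin{proof}
Define $\cL$ like $\cL_i$, with $(j(\tau_{b(a)}))_a$ in place of $\psi_i$. Each $\cL_i$ is numerically equivalent to $\cL$, as their degrees on the factors of $W$ agree. We claim that, for distinct indices $i_1,\ldots,i_p$ with $1\leq p\leq e$,
\begin{equation}\label{eq:step}
\cM_{i_1}\cdots\cM_{i_p}\cL^{e-p}\geq(1-o(1))\cM_{i_1}\cdots\cM_{i_{p-1}}\cL^{e-p+1}.
\end{equation}

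Let $W'$ be defined like $W$, omitting $i_p$. Since the primes are distinct and do not divide $N$, the cover $W\to W'$ is generically the pullback of the correspondence $\cT$ attached to $\alpha_{i_p}$. The bundles $\cM_{i_1},\ldots,\cM_{i_{p-1}},\cL$ come from globally generated bundles on a model of $B\times W'$. Represent $\cM_{i_1}\cdots\cM_{i_{p-1}}\cL^{e-p}$ there by a general complete intersection curve. Every component of this curve, and of its preimage, meets any prescribed dense open set.

A component with function field $\K$ thus gives a point $(y,z)\in\Omega(\K)$. On its preimage, $\cM_{i_p}$ has degree $\sum_{w\in\cT z}h(\bP_y(\phi_{i_p}(w)))$, while $\cL$ has degree $(\ell_{i_p}+1)^kH_0$. So \eqref{eq:step} follows from Lemma~\ref{lem:average}.

All these bundles are nef, so we may discard products with repeated indices. This gives $(\sum\cM_i)^p\cL^{e-p}\geq(1-e^2/m-o(1))m^p\cL^e$ for $0\leq p\leq e$. The binomial theorem completes the proof.
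\end{proof}

\section{A uniform height inequality}\label{sec:aux}

Keep the notation $\bP$, $\beta$, $l$ of Section~\ref{sec:geom}. The variety $B$ will be chosen during the proof of the next result, which concerns arbitrary algebraic points.

\begin{prop}\label{prop:key}
Let $t\in\Z_{>0}$ be constant, and put $m=4(l+n)^2(t+1)^{l+n}$. Let $\Lambda\to\infty$ and $\log\Lambda=o(H)$. Take a Hecke datum of length $m$ with all $\ell_i\leq\Lambda^{O(1)}$. There is a non-zero polynomial $R$ over $\alg$ in $k$ variables, of degree $\Lambda^{O(1)}$, such that
\[\frac1m\sum_{i=1}^m h\big(\bP(\psi_i(\tau))\big)\geq\Big(1-\frac3t\Big)H\]
whenever the $j(\tau_b)$ are algebraic, $R(j(\tau_1),\ldots,j(\tau_k))\neq0$, and $H(\bP,\psi_i(\tau))=H$ for every $i$.
\end{prop}

\begin{proof}
Write $\psi=(\psi_1,\ldots,\psi_m)$, with corresponding variables $X_i=(X_{i,a})_a$. Let $k_0$ be the cyclotomic field of order $N\ell_1\cdots\ell_m$. Its logarithmic root discriminant is $O(\log\Lambda)$. The coordinates of $\psi$ have $q$-expansions over $k_0$. So monomials in them that are linearly independent over $k_0$ remain so over $\C$, and the variety $\psi(\h^k)$ is defined over $k_0$.

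\textit{Step 1: the family of coefficients.} Reorder the $\beta_c$ so that $\beta_1,\ldots,\beta_s$ is a maximal subfamily at which no small polynomial over $k_0$ vanishes. For $c>s$, choose a small $R_c(Y_1,\ldots,Y_s,Y_c)$ vanishing at $\beta$, of least degree in $Y_c$, and with one coefficient equal to $1$. This degree is positive, and by minimality $(\partial R_c/\partial Y_c)(\beta)\neq0$.

The implicit function theorem gives $\beta(\theta)\in\alg[[\theta_1,\ldots,\theta_s]]^l$ that solves the equations $R_c=0$, with $\beta(0)=\beta$ and $\beta_c(\theta)=\beta_c+\theta_c$ for $c\leq s$. Let $B$ be its Zariski closure. This is an irreducible component of the zero set of the $R_c$, so it has bounded degree. Its dimension is $s$.

Let $\mathcal{Z}$ be the union of the conjugates over $k_0$ of $B\times\psi(\h^k)$. Points whose coordinates all have height $o(H)$ are Zariski-dense in $\mathcal{Z}$. Indeed, take $Y_1,\ldots,Y_s$ and the $j(\tau_b)$ to be general roots of unity, and use the equations $R_c=0$ and \eqref{eq:isog}.

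\textit{Step 2: counting dimensions.} Let $\cA=\{A_0,\ldots,A_{M-1}\}$ be the set of monomials of total degree at most $m$ in $Y$ and degree at most $d_a$ in each $X_{i,a}$. Let $\cF$ be the set of products of one entry from each of $\bP_Y(X_1),\ldots,\bP_Y(X_m)$. Its members are integer combinations of $\cA$. At a point $(\beta,\psi(\tau))$ as in the statement,
\begin{equation}\label{eq:segre}
h(\cA)=mH,\qquad h(\cF)=\sum_i h\big(\bP(\psi_i(\tau))\big),
\end{equation}
the second equality holding provided that $\cF$ does not vanish there.

The sets $\cA$ and $\cF^t\cA$ map $\mathcal{Z}$ birationally onto projective varieties $Z$ and $Z'$ over $k_0$, of pure dimension $e=s+k$. We have $\deg Z'\leq(t+1)^e\deg Z\leq\Lambda^{O(1)}$. Proposition~\ref{prop:volume} gives
\[\deg Z'\geq(1-e^2/m-o(1))(t+1)^e\deg Z.\]
Put $\mu=\lceil\Lambda\rceil\deg Z$. In the coordinate ring of $\mathcal{Z}$ over $k_0$, let $V_0$, $U$, $V$ be the spans of $\cA^\mu$, $\cF^{t\mu}\cA^\mu$, $\cA^{(t+1)\mu}$ respectively. Then $V_0,U\subset V$, and (H3) gives
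\[\dim V_0=\frac{1+o(1)}{(t+1)^e}\dim V,\qquad\dim U\geq\Big(1-\frac{e^2}m-o(1)\Big)\dim V.\]
By the choice of $m$,
\begin{equation}\label{eq:room}
\dim V_0+2\dim U-2\dim V\gg\dim V.
\end{equation}

\textit{Step 3: the auxiliary function.} For $\kappa\in\{1,\ldots,tM\}$, put $f_\kappa=\sum_p\kappa^pA_p$. Fix an algebraic point and a place. By Vandermonde's determinant, all but at most $M-1$ values of $\kappa$ satisfy $\lvert f_\kappa\rvert_v\geq c_v\max_p\lvert A_p\rvert_v$. Here the constants $c_v\in(0,1]$ equal $1$ except above finitely many places of $\Q$. As $1\in\cA$, averaging over $\kappa$ shows that at each algebraic point some $\kappa$ satisfies
\begin{equation}\label{eq:kappa}
h(f_\kappa)\geq(1-1/t)h(\cA)-O(1).
\end{equation}
We construct a polynomial $R$ for each $\kappa$, and take their product at the end. So fix $\kappa$ and write $f=f_\kappa$.

We seek $\Theta\in V_0$ and $G_0,G_1\in U$, not all zero, with
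\begin{equation}\label{eq:aux}
G_0=\Theta,\qquad G_1=\Theta f^{t\mu}\qquad\text{on }\mathcal{Z}.
\end{equation}
Choose a basis of $U$ from $\cF^{t\mu}\cA^\mu$. For $V_0$, use the product of a basis of monomials in $Y$ with a basis of monomials in the $X_{i,a}$. Then \eqref{eq:aux} is a linear system in at most $3\dim V\leq\Lambda^{O(1)}$ unknowns. Both equations lie in $V$, so the solution space has dimension $\gg\dim V$ by \eqref{eq:room}.

Over $\alg$, this space is cut out by evaluation at the dense set of points from Step~1. These linear forms have height $o(\mu H)$. By (H2) there is a non-zero solution of height $o(\mu H)$, which we scale to have one coordinate equal to $1$. Necessarily $\Theta\neq0$. The chosen bases let us regard $\Theta,G_0,G_1$ as polynomials.

\textit{Step 4: the order of vanishing at $\beta$.} Let $\rho$ be the order in $\theta$ of $\Theta(\beta(\theta),\psi)$, viewed as a power series whose coefficients are functions on $\h^k$. We claim that $\rho=o(\mu)$.

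Write $\Theta=\sum F_w(Y)w(X)$, where $w$ runs through the chosen monomials in the $X_{i,a}$. The functions $w(\psi)$ are linearly independent over $\C$. Hence $\rho$ is at most the order of $F(\beta(\theta))\neq0$, for any non-zero $F=F_w$. Eliminate $Y_{s+1},\ldots,Y_l$ using the $R_c$. By (H1), the polynomial $F^\flat$ has degree $O(\mu)$ and height $o(\mu H)$. By \eqref{eq:flat}, its multiplicity at $(\beta_1,\ldots,\beta_s)$ is at least $\rho$. Lemma~\ref{lem:mult} proves the claim.

Put $J=\prod_{c>s}\partial R_c/\partial Y_c$. For $p\leq s$, the derivation
\[D_p=J\frac\partial{\partial Y_p}-\sum_{c>s}J\,\frac{\partial R_c/\partial Y_p}{\partial R_c/\partial Y_c}\frac\partial{\partial Y_c}\]
acts along $\beta(\theta)$ as $J\,\partial/\partial\theta_p$, and $J(\beta)\neq0$. Its coefficients are polynomials of bounded degree whose own coefficients have height $o(H)$. There is thus a composite $D$ of $\rho$ such derivations with $(D\Theta)(\beta,\psi)\not\equiv0$, while every shorter composite gives zero. Applying $D$ to \eqref{eq:aux}, we obtain
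\begin{equation}\label{eq:derived}
DG_0=D\Theta,\qquad DG_1=(D\Theta)f^{t\mu}\qquad\text{on }\{\beta\}\times\psi(\h^k).
\end{equation}

Each coordinate of $\psi$ is related to some $j(\tau_b)$ by a modular polynomial of level $\Lambda^{O(1)}$. Use these relations to eliminate the $X_{i,a}$ from $(D\Theta)(\beta,X)$. By \eqref{eq:flat}, we get a polynomial $R\neq0$ of degree $\Lambda^{O(1)}$ such that $R(j(\tau_1),\ldots,j(\tau_k))\neq0$ implies $(D\Theta)(\beta,\psi(\tau))\neq0$.

\textit{Step 5: comparing heights.} Evaluate at $(\beta,\psi(\tau))$, where $\tau$ is as in the statement and $\kappa$ satisfies \eqref{eq:kappa}. Leibniz's rule expresses $D$ of a member of $\cF^{t\mu}\cA^\mu$ as a sum of $O(\mu)^\rho$ terms, each of which retains at least $t\mu-\rho$ factors from $\cF$. Hence, writing $\lVert\cdot\rVert_v$ for the maximum norm,
\[\max\{\lvert DG_0\rvert_v,\lvert DG_1\rvert_v\}\leq C_v\lVert\cF\rVert_v^{t\mu-\rho}\lVert\cA\rVert_v^{\mu+O(\rho)}.\]
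The normalised sum of the $\log C_v$ is $o(\mu H)$, independently of $\tau$. Since $DG_0\neq0$, the tuple $\cF$ does not vanish. By \eqref{eq:derived},
\[t\mu\,h(f)=h(DG_0:DG_1)\leq t\mu\,h(\cF)+(1+o(1))\mu\,h(\cA)+o(\mu H).\]
With \eqref{eq:segre} and \eqref{eq:kappa}, this gives $h(\cF)\geq(1-2/t-o(1))mH$, as required.
\end{proof}

\section{Uniform Andr\'e--Oort for heights}\label{sec:proof}

\subsection{Points with no low coordinate}

\begin{prop}\label{prop:nolow}
Let $x$ be a strict special point with a scale $\Lambda$ and no low coordinate. Suppose that $\mathrm{C}(n')$ holds for all $n'$ up to the size of the largest block of $x$. Let $\Gamma\subset G_x$ be a subgroup of index $\Lambda^{O(1)}$. Then every coprime tuple $\bP$ satisfies
\[\avg_{\gamma\in\Gamma}h(\bP(\gamma x))\geq(1-o(1))H(\bP,x).\]
\end{prop}

\begin{proof}
The case where all $d_a=0$ is trivial. Otherwise we discard the coordinates with $d_a=0$. Put $H=H(\bP,x)$. No coordinate is low, so $\log\Lambda=o(H)$ by \eqref{eq:lower}.

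Choose a representative $x_b^*$ of each of the $k$ blocks, and let $b(a)$ be the block of $x_a$. Choose $N_a\leq\Lambda^{O(1)}$ with $\Phi_{N_a}(x_a,x^*_{b(a)})=0$, taking $N_a=1$ for the representatives. Put $N=\prod N_a$.

Fix a constant $t>3$, and let $m$ be as in Proposition~\ref{prop:key}. By the definition of a scale and the pigeonhole principle, there are distinct split primes $\ell_1,\ldots,\ell_m$ with $\Lambda N^{9n}\leq\ell_i\leq\Lambda^{O(1)}$, and Frobenius elements $\sigma_i$ at them, such that the coset $\Sigma=\sigma_i^{-1}\Gamma$ is independent of $i$. Therefore
\begin{equation}\label{eq:coset}
\avg_{\gamma\in\Gamma}h(\bP(\gamma x))=\avg_{\sigma\in\Sigma}\ \frac1m\sum_i h(\bP(\sigma_i\sigma x)).
\end{equation}

Given $\sigma\in\Sigma$, choose $\tau\in\h^k$ with $j(\tau_b)=\sigma x_b^*$. By \eqref{eq:frob} and the choice of the $N_a$, there are primitive integral matrices $\alpha_{i,b}$ and $g_{i,a}$ in Hermite normal form, of determinants $\ell_i$ and $N_a$, with
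\[\sigma_i\sigma x_a=j(g_{i,a}\alpha_{i,b(a)}\tau_{b(a)}).\]
The modular maps defined by the $g_{i,a}$ are strict, because their images contain strict points. They are good by hypothesis. So we have a Hecke datum with $\psi_i(\tau)=\sigma_i\sigma x$. Only $\Lambda^{O(1)}$ different data arise as $\sigma$ varies.

Suppose that the inner mean in \eqref{eq:coset} is less than $(1-3/t)H$ for a proportion $\gg1$ of the $\sigma\in\Sigma$. Then a set of such $\sigma$, forming a proportion $\Lambda^{-O(1)}$ of $G_x$, share one Hecke datum. The polynomial $R$ attached to it by Proposition~\ref{prop:key} vanishes at all the corresponding points $\sigma(x_1^*,\ldots,x_k^*)$. This contradicts Proposition~\ref{prop:avoid}. Hence \eqref{eq:coset} is at least $(1-o(1))(1-3/t)H$, and $t$ was arbitrary.
\end{proof}

\subsection{Base divisors on special curves}

A special curve of large level contains special points with plenty of split primes far below that level. Such a point has at least two blocks, which makes an induction possible.

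\begin{prop}\label{prop:curves}
The statement $\mathrm{C}(n)$ holds for every $n\geq1$.
\end{prop}

\begin{proof}
For $n=1$ the base locus is empty. Let $n\geq2$ and assume $\mathrm{C}(n')$ for all $n'<n$. Let $\phi\colon\h\to\C^n$ be strict, with $g_1=1$, and let $\delta$ be the degree of the base divisor of $\phi^*\bP$. Strictness gives $N_0=\max_a\det g_a\to\infty$. Put $\Lambda=2^{\omega(N)}\log N$, so that $\Lambda\to\infty$ and $\Lambda=N_0^{o(1)}$.

At each index choose a prime $p\equiv-1\pmod{8\cdot N_0!}$, and put $x=\phi(\sqrt{-p})$. Each $\Delta_a$ equals $-pf_a^2$ for some $f_a\mid2N$. So every prime $\ell\leq N_0$ not dividing $2N$ is split for $x$. Hence $\Lambda$ is a scale for $x$, and no coordinate is low. By Lemma~\ref{lem:ab}, the group $\Gamma=\Gal(F_x/F_x\cap\Qab)$ has index $\Lambda^{O(1)}$ in $G_x$. The curve $\phi(\h)$ is defined over $\Qab$, so it contains $\Gamma x$.

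At each index we are free to take $p$, and hence $h(x_1)$, as large as we please. We may therefore arrange that every relation $\Phi_{N'}(x_a,x_{a'})=0$ with $N'\leq N_0$ holds identically on the curve. Then $x$ is strict. Also $x_1$ is not linked to any coordinate with $\det g_a=N_0$, so all the blocks of $x$ have size less than $n$.

On a fixed curve, the ratio of the heights attached to two morphisms tends to the ratio of their degrees as the height tends to infinity \cite[\S9.3]{BG06}. The morphism $X(N)\to\PP^r$ defined by $\phi^*\bP$ has degree $\nu\sum d_a-\delta$. So we may also arrange that, for all $\gamma\in\Gamma$,
\[\frac{h(\bP(\gamma x))}{h(x_1)}=\sum_a d_a-\frac\delta\nu+o(1),\qquad\frac{H(\bP,x)}{h(x_1)}=\sum_a d_a+o(1).\]
Proposition~\ref{prop:nolow} now gives $\delta=o(\nu)$.
\end{proof}

\subsection{The general case}

Low coordinates can be absorbed into the coefficients, since Proposition~\ref{prop:nolow} places no condition on these.

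\begin{thm}\label{thm:general}
Let $x$ be a strict special point. Let $K$ be an extension of $\Qab$ with $\log[K:\Qab]=o(\log\lvert\Delta_a\rvert)$ for every $a$. Let $\bP$ be a coprime tuple over $\alg$. Then $h(\bP(y))\geq(1-o(1))H(\bP,x)$ for all but a proportion $o(1)$ of the conjugates $y$ of $x$ over $K$.
\end{thm}

\begin{proof}
We use induction on $n$. We may assume that some $d_a\geq1$, so that $H(\bP,x)\to\infty$. By \eqref{eq:upper}, it is enough to prove the bound on average over $y$.

By Lemma~\ref{lem:scale}, the number $\Lambda=[K:\Qab]\,2^{\omega(\Delta)}\log\Delta$ is a scale for $x$. As $\Lambda=\Delta^{o(1)}$, a coordinate of largest $\lvert\Delta_a\rvert$ is not low. Write $x=(\xi,x')$, where $\xi$ is the possibly empty tuple of low coordinates.

The coefficients of $\bP$ with respect to the variables of $x'$ form a coprime tuple in the variables of $\xi$, with the same height and the same degrees in those variables. By induction, all but a proportion $o(1)$ of the conjugates $\xi'$ of $\xi$ over $K$ satisfy
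\begin{equation}\label{eq:partial}
h(\bP(\xi',\cdot))\geq(1-o(1))\Big(h(\bP)+\sum_{x_a\text{ low}}d_a h(x_a)\Big).
\end{equation}
The tuple $\bP(\xi',\cdot)$ is coprime, with unchanged degrees in the remaining variables, unless $\xi'$ is a zero of a certain non-zero polynomial $R$ of bounded degree. The inductive hypothesis applied to $(1,R)$ shows that this excludes only a proportion $o(1)$ of the $\xi'$.

Fix one of the remaining $\xi'$. The conjugates of $x$ over $K$ that begin with $\xi'$ form a set $\{\xi'\}\times\Gamma x''$. Here $x''$ is a conjugate of $x'$ and $\Gamma$ is a subgroup of $G_{x''}$. By Lemma~\ref{lem:ab}, its index is at most
\[2\cdot4^{\omega(\Delta)}[K:\Qab]\,[\Q(\xi):\Q]\leq\Lambda^{O(1)}.\]
By Proposition~\ref{prop:curves}, we may apply Proposition~\ref{prop:nolow} to $x''$ and $\bP(\xi',\cdot)$. Together with \eqref{eq:partial}, it shows that the average of $h(\bP(y))$ over this set is at least $(1-o(1))H(\bP,x)$. This holds for the worst choice of $\xi'$, so we may average over $\xi'$.
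\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:free}]
Suppose that one of them fails for some $n,r,d,\epsilon$. Choose a counterexample for each $T\in\Z_{>0}$, taking $K=\Qab$ in the case of Theorem~\ref{thm:free}. This sequence satisfies the hypotheses of Theorem~\ref{thm:general}. For Theorem~\ref{thm:free} the contradiction is immediate. For Theorem~\ref{thm:main}, note that $h(\bP(y))=h(\bP(x))$ for every conjugate $y$ of $x$ over $K$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:sums} and \ref{cor:gcd}]
For the first, apply Theorem~\ref{thm:main} to the tuple $(1,a_1X_1^m+\ldots+a_nX_n^m+b)$. The condition on $K$ holds once all the $\lvert\Delta_a\rvert$ are large in terms of $D$.

For the second, we may assume that $P,Q$ are not both constant. Put $\bP=(P,Q)$. Its coefficients are coprime integers and the $x_a$ are algebraic integers. Estimating only the Archimedean places by the triangle inequality, we get
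\[h(\bP(x))\leq H(\bP,x)+n\log(d+1)-\frac{\log\#\big(\mathcal{O}/(P(x),Q(x))\big)}{[\Q(x):\Q]}.\]
Now apply Theorem~\ref{thm:main} with $\epsilon/2d$ in place of $\epsilon$; for $\epsilon<1$, it also shows that $\bP(x)\neq0$. The term $n\log(d+1)$ is absorbed using \eqref{eq:lower}.
\end{proof}

\begin{thebibliography}{Ope26b}

\bibitem[BCZ03]{BCZ03}
Y.~Bugeaud, P.~Corvaja, and U.~Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

\bibitem[BG06]{BG06}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BHK20]{BHK20}
Yu.~Bilu, P.~Habegger, and L.~K\"uhne, \emph{No singular modulus is a unit}, Int. Math. Res. Not. IMRN (2020), no.~24, 10005--10041.

\bibitem[Bin20]{Bin20}
G.~Binyamini, \emph{Some effective estimates for Andr\'e--Oort in $Y(1)^n$}, J. Reine Angew. Math. \textbf{767} (2020), 17--35, with an appendix by E.~Kowalski.

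\bibitem[CD22]{CD22}
F.~Campagna and G.~A. Dill, \emph{Around the support problem for Hilbert class polynomials}, arXiv:2204.13461 (2022).

\bibitem[Cha89]{Cha89}
M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem[Cox22]{Cox22}
D.~Cox, \emph{Primes of the form $x^2+ny^2$}, third ed., AMS Chelsea Publishing, 2022.

\bibitem[CZ05]{CZ05}
P.~Corvaja and U.~Zannier, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.

\bibitem[Dav00]{Dav00}
H.~Davenport, \emph{Multiplicative number theory}, third ed., Springer, 2000.

\bibitem[Edi05]{Edi05}
B.~Edixhoven, \emph{Special points on products of modular curves}, Duke Math. J. \textbf{126} (2005), 325--348.

\bibitem[Fal91]{Fal91}
G.~Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. (2) \textbf{133} (1991), 549--576.

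\bibitem[Fow26]{Fow26}
G.~Fowler, \emph{A uniform effective Andr\'e--Oort result}, preprint, arXiv:2609.18934 (2026).

\bibitem[GW20]{GW20}
N.~Grieve and J.~T.-Y. Wang, \emph{Greatest common divisors with moving targets and consequences for linear recurrence sequences}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8095--8126.

\bibitem[Hab15]{Hab15}
P.~Habegger, \emph{Singular moduli that are algebraic units}, Algebra Number Theory \textbf{9} (2015), 1515--1524.

\bibitem[Ji26]{Ji26}
X.~Ji, \emph{Proof of the Quasi Riemann Hypothesis using $\Q[i]$}, preprint, arXiv:2611.16665 (2026).

\bibitem[Lev19]{Lev19}
A.~Levin, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. \textbf{215} (2019), 493--533.

\bibitem[Li21]{Li21}
Y.~Li, \emph{Singular units and isogenies between CM elliptic curves}, Compos. Math. \textbf{157} (2021), 1022--1035.

\bibitem[Liu26]{Liu26}
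B.~Liu, \emph{Improved zero-free half-planes for the quasi-Riemann hypothesis}, preprint, arXiv:2610.12234 (2026).

\bibitem[Ope26a]{Ope26a}
OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, \url{https://github.com/openai/math}.

\bibitem[Ope26b]{Ope26b}
OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, 1 October 2026, \url{https://github.com/openai/math}.

\bibitem[Paz19]{Paz19}
F.~Pazuki, \emph{Modular invariants and isogenies}, Int. J. Number Theory \textbf{15} (2019), 569--584.

\bibitem[Pil11]{Pil11}
J.~Pila, \emph{O-minimality and the Andr\'e--Oort conjecture for $\C^n$}, Ann. of Math. (2) \textbf{173} (2011), 1779--1840.

\bibitem[Pil26]{Pil26}
J.~Pila, \emph{On the work of Jacob Tsimerman}, preprint, arXiv:2611.30644 (2026).

\bibitem[Sil05]{Sil05}
J.~H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.

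\bibitem[Som97]{Som97}
M.~Sombra, \emph{Bounds for the Hilbert function of polynomial ideals and for the degrees in the Nullstellensatz}, J. Pure Appl. Algebra \textbf{117/118} (1997), 565--599.

\end{thebibliography}

\end{document}
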